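\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\mathbf e}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Rac}{\mathit{Rac}}

\title{Flato--Fronsdal Theorem for All Unitary\\ Positive Energy Modules in any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cancellation-free rule is given for the decomposition of the tensor product of any two unitary positive energy modules of the $AdS_{M+1}$ algebra $o(M,2)$, $M\ge3$. The factors may be singletons, massless fields of any mixed symmetry type or massive fields, either bosonic or fermionic. It is shown that the multiplicities count highest elements of an explicit $o(M)$ crystal, in which the gauge invariance of each factor restricts a single letter. For two singletons the rule reduces to the theorems of Flato and Fronsdal, Vasiliev and Dolan. By iteration it gives the content of a product of any number of factors, including all tensor powers of the supersingleton. For bosonic fields with sufficiently few rows we also obtain a closed formula in terms of the little algebra $o(M-1)$, which separates the symmetric and antisymmetric squares.
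\end{abstract}

\section{Introduction}

In \cite{V} Vasiliev decomposed the three products of scalar and spinor singletons of $o(M,2)$ for every $M$ (see also \cite{AL}). This extended the $AdS_4$ theorem of Flato and Fronsdal \cite{FF} and identified the field content of the higher spin (HS) superalgebras of \cite{V}. The aim of the present paper is to solve the same problem for an arbitrary pair of unitary positive energy modules, and hence for any number of them. This covers the two-particle states of massless fields of any symmetry type, that is, the double-trace operators built of two conserved currents. It also covers the higher tensor powers of singletons, on which the HS superalgebras act.

Several parts of this problem have been solved before. Heidenreich treated $M=3,4$ \cite{He}, where oscillator methods \cite{KV} also apply. Dolan \cite{Do} listed the characters of all unitary modules and decomposed the products of singletons of arbitrary spin in any dimension. Products of generic modules reduce to finite dimensional tensor products \cite{JV,Re}. Tensor powers of the scalar singleton were studied by characters and commutative algebra in \cite{HLMM,dMR}. Kravchuk and Simmons-Duffin \cite{KSD} counted the three-point structures of conserved currents with an operator of generic dimension. This corresponds to counting towers of modules in a product, without the energies at which the towers begin. In other directions, the Flato--Fronsdal theorem was extended to nonunitary higher-order singletons \cite{BG,BBB} and to the de Sitter algebra \cite{dS}.

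The characters determine all multiplicities in principle. However, the character of a massless module is an alternating sum over the field, its gauge parameters and their reducibility parameters. For two massless factors one gets a double alternating sum of $o(M)$ multiplicities. To our knowledge, these cancellations have not been resolved for general $M$ and general spins.

Our main result, Theorem \ref{main}, resolves them in all cases. It uses the crystals of Kashiwara and Nakashima \cite{Ka,KN}. A lowest weight vector of the product is labelled by an element $b\otimes w\otimes b'$. Here $b$ and $b'$ are spin states of the two factors, and $w$ is an ordered word that represents the relative momenta. We show that the null states of the first factor forbid certain first letters of $w$, that those of the second factor forbid certain last letters, and that no further correction is needed. Our second result, Theorem \ref{little}, is a closed formula for bosonic fields with few rows. It refines the counting of \cite{KSD} by giving the energy of every tower, and it also gives the exchange symmetry of the tower.

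The rest of the Introduction states the facts on unitary modules that we use. Section \ref{srows} describes the scalar singleton as a crystal. Null states are treated in section \ref{snull} and individual modules in section \ref{sone}. The main theorem is proved in section \ref{sFF} and applied in section \ref{sex}. The little algebra formula is derived in section \ref{slittle}. Section \ref{sconc} lists what remains open. The Appendix collects standard properties of crystals.

\subsection{Unitary modules of the anti-de Sitter algebra}

Let $M\ge3$ and $r=[M/2]$. The algebra $o(M,2)$ is spanned by the energy, the rotations $o(M)$, and the vectors $T^{+a}$ and $T^{-a}=(T^{+a})^\dagger$ that raise and lower the energy by one. A dominant weight $\lambda=\sum_{i=1}^r\lambda_i\e_i$ of $o(M)$ has all entries integer or all half-integer, with
\[
\lambda_1\ge\dots\ge\lambda_r\ge0\quad(M\text{ odd}),\qquad
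\lambda_1\ge\dots\ge\lambda_{r-1}\ge|\lambda_r|\quad(M\text{ even}).
\]
We put $\lambda_{r+1}=0$. The corresponding $o(M)$-module is $V_\lambda$, with character $\chi_\lambda(x)$. The generalized Verma module with lowest energy $E$ is $D(E,\lambda)=\mathbb C[T^+]\otimes V_\lambda$, and $\cH(E,\lambda)$ is its irreducible quotient.

The nontrivial unitary modules are of three kinds \cite{EHW,Me}.
\begin{itemize}
\item \emph{Singletons}: $\lambda=(s,\dots,s,\pm s)$ and $E=s+\frac M2-1$. For odd $M$ only $s=0,\frac12$ occur. The scalar singleton is denoted $\Rac$.
\item \emph{Massless modules}: $\lambda_1=\dots=\lambda_p=s>|\lambda_{p+1}|$ with $s\ge1$ and $1\le p<M/2$, and $E=s+M-p-1$.
\item \emph{Long modules}: every dominant $\lambda$ occurs in exactly one of the two cases above. If $E$ exceeds the value given there, then $\cH(E,\lambda)=D(E,\lambda)$ is unitary. We set $p=0$ for these modules.
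\end{itemize}
Let $q$ count the energy, and put
\begin{equation}\label{PR}
P(q,x)=\frac1{\det(1-qx)},\qquad R(q,x)=\sum_{n\ge0}q^n\chi_{n\e_1}=(1-q^2)P ,
\end{equation}
where the determinant is taken in the vector module. Then $\ch D(E,\lambda)=q^E\chi_\lambda P$. The remaining characters are \cite{EH,Do}
\begin{align}
\text{singletons:}\quad \ch\cH&=q^E\sum_{n\ge0}q^n\chi_{\lambda+n\e_1},\label{chs}\\
\text{massless:}\quad \ch\cH&=q^EP\sum_{j=0}^p(-q)^j\chi_{\lambda^{(j)}},\qquad
\lambda^{(j)}=\lambda-\e_p-\dots-\e_{p-j+1}.\label{chm}
\end{align}

\subsection{General properties of tensor products}\label{sgen}

A product of two such modules is unitary, its energy is bounded below, and its energy eigenspaces are finite dimensional. It is therefore a direct sum of modules $\cH(E,\nu)$. By induction on the energy, the multiplicities are determined by the character.

The \emph{twist} of $\cH(E,\lambda)$ is $E-\lambda_1$. Singletons have twist $\frac M2-1$, and all other nontrivial unitary modules have larger twist. Singletons and massless modules have twist at most $M-2$. Hence
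\begin{equation}\label{twist}
E-\nu_1>M-2\quad\Longrightarrow\quad D(E,\nu)=\cH(E,\nu).
\end{equation}

\section{Scalar singleton as a crystal}\label{srows}

The crystal $\cA$ of the vector module consists of the \emph{letters} $i$ and $\bar\imath$ of weights $\e_i$ and $-\e_i$, $1\le i\le r$. For odd $M$ there is one more letter $0=\bar0$ of weight zero. The arrows of colour $i<r$ are $i\to i+1$ and $\overline{i+1}\to\bar\imath$. Those of colour $r$ are
\[
r\to0\to\bar r\quad(M\text{ odd}),\qquad
r-1\to\bar r,\quad r\to\overline{r-1}\quad(M\text{ even}).
\]
We write $a<a'$ if a directed path leads from $a$ to $a'$. Put $r'=[(M-1)/2]$. The letters $i,\bar\imath$ with $i\le r'$ are called \emph{outer}. The others are called \emph{middle}; they are $0$ for odd $M$, and $r,\bar r$ for even $M$. Thus
\[
1<\dots<r'<\{\text{middle letters}\}<\overline{r'}<\dots<\bar1 ,
\]
and the only incomparable pair is $r,\bar r$ for even $M$. For massless modules $p\le r'$.

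A \emph{row} of length $|w|=n\ge0$ is a word $w=a_1\otimes\dots\otimes a_n$ with $a_1\ge\dots\ge a_n$ in which $0$ occurs at most once. The rows of length $n$ form the component $B(n\e_1)$ of $\cA^{\otimes n}$ \cite{KN}. So the rows label the states of $\Rac$.

For $C\subset\cA$ let $R_C=\sum q^{|w|}x^{\wt w}$, summed over the rows with no letter in $C$. In particular $R_\emptyset=R$. A row is determined by the multiplicities of its letters, and the multiplicity of each outer letter can be chosen freely. Forbidding one more outer letter $a$ thus multiplies $R_C$ by $1-qx^{\wt a}$. Consequently
\begin{equation}\label{fact}
R\,R_{C\cup C'}=R_C\,R_{C'}\qquad\text{if $C\cap C'=\emptyset$ and $C$ or $C'$ consists of outer letters.}
\end{equation}

We next write the orthogonal Pieri rule \cite{Na} in the form that we need. Let $\lambda,\kappa$ be dominant. A \emph{pattern from $\lambda$ to $\kappa$} consists of numbers $\mu_1,\dots,\mu_{r'}$ and $\delta$. All entries of $\lambda,\mu,\kappa$ are required to be congruent modulo integers, and
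\begin{equation}\label{pat}
\min(\lambda_i,\kappa_i)\ \ge\ \mu_i\ \ge\ \max(|\lambda_{i+1}|,|\kappa_{i+1}|),\qquad 1\le i\le r'.
\end{equation}
For even $M$, $\delta=|\lambda_r-\kappa_r|$. For odd $M$, $\delta\in\{0,1\}$, and $\delta=1$ is allowed only if $\mu_r>0$. The \emph{length} of the pattern is
\begin{equation}\label{len}
n=\sum_{i=1}^{r'}(\lambda_i+\kappa_i-2\mu_i)+\delta .
\end{equation}

\begin{lemma}\label{lpat}
The $\lambda$-dominant rows of length $n$ and weight $\kappa-\lambda$ are in bijection with the patterns of length $n$ from $\lambda$ to $\kappa$. For $i\le r'$, the row contains $\lambda_i-\mu_i$ letters $\bar\imath$ and $\kappa_i-\mu_i$ letters $i$.
\end{lemma}

\begin{proof}
By property (A2) of the Appendix, a row is $\lambda$-dominant if and only if each letter is dominant for the weight reached before it, starting from $\lambda$. A letter $a\ne0$ is $\eta$-dominant if and only if $\eta+\wt a$ is dominant. The letter $0$ is $\eta$-dominant if and only if $\eta_r>0$.

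Read from the left, the row first lowers the entries $\lambda_1,\dots,\lambda_{r'}$ to $\mu_1,\dots,\mu_{r'}$, in this order. This requires $\mu_i\ge|\lambda_{i+1}|$. Then come $\delta$ middle letters. For odd $M$ a letter $0$ requires $\mu_r>0$. For even $M$ these letters move the last entry monotonically to $\kappa_r$, which requires $|\kappa_r|\le\mu_{r-1}$. Finally the entries $\mu_{r'},\dots,\mu_1$ are raised to $\kappa_{r'},\dots,\kappa_1$, in this order. This requires $\kappa_i\le\mu_{i-1}$ for $i>1$.
\end{proof}

\section{Factorization of null states}\label{snull}

Let $\cH=\cH(E,\lambda)$ be massless or a singleton of nonzero spin. Define the letter
\[
a_\cH=\begin{cases}
\bar p&\text{for a massless module},\\
0&\text{for the spinor singleton, $M$ odd},\\
\bar r&\text{for a singleton with $\lambda_r>0$, $M$ even},\\
r&\text{for a singleton with $\lambda_r<0$, $M$ even}.
\end{cases}
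\]
This letter is $\lambda$-dominant. For a singleton, $1$ and $a_\cH$ are the only $\lambda$-dominant letters. By \eqref{chs} and \eqref{chm}, the null states at the first level of $D(E,\lambda)$ have highest weight $\lambda+\wt a_\cH$. Since the letters have distinct weights, each of the crystals $B(\lambda)\otimes\cA$ and $\cA\otimes B(\lambda)$ has exactly one component of this highest weight. We call it the \emph{null component}. For $b\in B(\lambda)$ put
\begin{equation}\label{GF}
\begin{aligned}
G(b)&=\{a\in\cA:\ b\otimes a\text{ lies in the null component}\},\\
F(b)&=\{a\in\cA:\ a\otimes b\text{ lies in the null component}\}.
\end{aligned}
\end{equation}
Long modules and $\Rac$ have no null states at the first level, and for them we set $G(b)=F(b)=\emptyset$.

The two sets are related by the duality (A4). The dual weight $\lambda^*$ differs from $\lambda$ at most in the sign of the last entry. Duality therefore maps the null components for $\cH(E,\lambda)$ to those for $\cH(E,\lambda^*)$, and
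\begin{equation}\label{dual}
F(b)=\{\bar a:\ a\in G(b^\vee)\}.
\end{equation}

A set of letters is an \emph{upper set} if it contains, with any letter, all greater ones. Lower sets are defined similarly. The following monotonicity property is akin to the one in the path model of Kostant--Kumar modules \cite{KRV}.

\begin{lemma}\label{lmono}
We have $G(b_\lambda)=\{a:a\ge a_\cH\}$, and every $G(b)$ is an upper set contained in $G(b_\lambda)$. Every $F(b)$ is a lower set containing no barred outer letter. For a massless module,
\[
F(b)=\{1,\dots,j(b)\}\quad\text{with}\quad 0\le j(b)\le p ,
\]
and $j(b)=p$ for the lowest element $b$.
\end{lemma}

\begin{proof}
Raising operators can act on $b_\lambda\otimes a$ only through the letter, which they make smaller. The highest element of the null component is $b_\lambda\otimes a_\cH$, so $a\in G(b_\lambda)$ implies $a\ge a_\cH$.

Conversely, let $a>a_\cH$. There is a colour $i$ with $\te_ia\ge a_\cH$ and $\eps_i(a)>\langle\lambda,\alpha_i^\vee\rangle$. Indeed, $\langle\lambda,\alpha_i^\vee\rangle=0$ for every arrow on the path from $a_\cH$ to $\bar1$, except for the arrow $0\to\bar r$ in the case of the spinor singleton, where the inequality reads $2>1$. Hence $\te_i(b_\lambda\otimes a)=b_\lambda\otimes\te_ia$, and $a\in G(b_\lambda)$ by induction.

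Now let $b=\tf_ib_0$ and assume the claim for $b_0$. Apply $\te_i$ repeatedly to $b\otimes a$. By \eqref{tens} it acts $k(a)=\max(0,\eps_i(a)-\varphi_i(b))$ times on the letter, and then turns $b$ into $b_0$. Therefore
\[
G(b)=\pi^{-1}(G(b_0)),\qquad \pi(a)=\te_i^{\,k(a)}a\le a .
\]
The map $\pi$ preserves the order. This is clear when the $i$-strings are intervals comparable with all other letters. The remaining cases are $i=r-1,r$ for even $M$. There $\pi$ is either the identity or contracts two opposite sides of the square formed by $r-1,\ r,\ \bar r,\ \overline{r-1}$, which also preserves the order. So $G(b)$ is an upper set. It lies in $G(b_0)$ because $\pi(a)\le a$ and $G(b_0)$ is an upper set.

The claims on $F$ follow from \eqref{dual}, since $a\mapsto\bar a$ reverses the order.
\end{proof}

For a massless module, $j(b)$ can be read off from $p$ letters of $b$. Put $\omega=\e_1+\dots+\e_p$ and realize $B(\lambda)$ as the component of $1\otimes\dots\otimes p\otimes b_{\lambda-\omega}$ in $\cA^{\otimes p}\otimes B(\lambda-\omega)$. Write $b=c_1\otimes\dots\otimes c_p\otimes b''$. In the language of \cite{KN}, the letters $c_t$ form the rightmost column of the tableau $b$. Let $I_z=\{1,\dots,z,\bar z,\dots,\bar1\}$. The next lemma rests on the admissibility condition for columns \cite{KN,Le}.

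\begin{lemma}\label{lcol}
Let $1\le a\le p$. Then $a\le j(b)$ if and only if $a<c_1$ and, for some $z$ with $a\le z\le p$, exactly $z$ of the letters $c_1,\dots,c_p$ lie in $I_z$.
\end{lemma}

\begin{proof}
Call a word a column if no two adjacent letters form a row. Adjacent letters of a column increase strictly or are both middle, so an outer letter occurs at most once. By (A3), the columns of a given length form a union of components.

For a column of length at most $p+1$, let $N_z$ be the number of its letters in $I_z$, with $N_0=0$. Call the column overfull if $N_z>z$ for some $z\le p$. We claim that no arrow joins an overfull column $c$ to one that is not overfull.

Suppose that such an arrow exists. An arrow changes at most one of the numbers $N_z$, and changes it by one. So $c$ has $N_z=z+1$ for one value of $z$, and $N_y\le y$ for $y\neq z$. The colour $i$ of the arrow is that of an edge between $I_z$ and its complement. Since $N_{z-1}\le z-1$, both $z$ and $\bar z$ occur in $c$. No letter outside $I_z$ and adjacent to it occurs in $c$. For $z<p$ this follows from $N_{z+1}\le z+1$, and for $z=p$ from the length of $c$. Hence $z$ and $\bar z$ are the only letters of $c$ that meet arrows of colour $i$. But $z\otimes\bar z$ is annihilated by both $\te_i$ and $\tf_i$, a contradiction.

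Thus the elements $a\otimes b$ for which $a\otimes c_1\otimes\dots\otimes c_p$ is an overfull column form a union $Z$ of components. By (A2), every component of $\cA\otimes B(\lambda)$ contains an element $a\otimes b$ with $b$ lowest. The lowest $b$ begins with $\bar p\otimes\dots\otimes\bar1$. For this $b$ we have $a\otimes b\in Z$ if and only if $a\in\{1,\dots,p\}$, and this set is $F(b)$ by Lemma \ref{lmono}. So $Z$ is the null component.

Finally, $c_1\otimes\dots\otimes c_p$ is a column that is not overfull, being connected to $1\otimes\dots\otimes p$. Placing $a$ in front of it gives an overfull column exactly under the stated condition.
\end{proof}

For $p=1$, which includes all totally symmetric fields and the hook fields of \cite{V}, this says that $j(b)=1$ if $c_1=\bar1$ and $j(b)=0$ otherwise.

\section{Massless and singleton modules}\label{sone}

The sets $G(b)$ refer only to the first level. We now show that they account for the null states at all levels. The result resembles the Stanley decompositions found in \cite{ErH} for the unitary modules that come from Howe duality. Put $\theta=0$ if $\cH$ is a singleton and $\theta=1$ otherwise.

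\begin{lemma}\label{lone}
For every nontrivial unitary module $\cH=\cH(E,\lambda)$,
\begin{equation}\label{one}
q^{-E}(1-q^2)^\theta\ch\cH=\sum_{b\in B(\lambda)}x^{\wt b}R_{G(b)}=\sum_{b\in B(\lambda)}x^{\wt b}R_{F(b)} .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to prove the formula with $G$. The formula with $F$ follows from it by \eqref{dual}, on replacing $\lambda$ by $\lambda^*$ and $x$ by $x^{-1}$. For long modules and $\Rac$ the formula is immediate from \eqref{PR}.

In the other cases, recall that $G(b)$ is an upper set and that the first letter of a row is its greatest. So a row avoids $G(b)$ if and only if it does not begin with a letter of $G(b)$. By (A3), the elements $b\otimes w$ with this property form a union of components. Hence the sum with $G$ equals
\[
U=\sum_w q^{|w|}\chi_{\lambda+\wt w},
\]
where $w$ runs over the $\lambda$-dominant rows with no letter $a\ge a_\cH$.

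For a singleton, a nonempty row of this kind must begin with $1$. So $w=1^{\otimes n}$, and we obtain \eqref{chs}.

For a massless module and $0\le j\le p$, let $U_j=\sum_w q^{|w|}\chi_{\lambda^{(j)}+\wt w}$, summed over the $\lambda^{(j)}$-dominant rows with no letter $\bar\imath$, $i\le p-j$. Then $U_0=U$, and $U_p=\chi_{\lambda^{(p)}}R$ by (A1) and (A2).

Let $j<p$. The first $p-j$ entries of $\lambda^{(j)}$ are equal, and $\lambda^{(j+1)}=\lambda^{(j)}-\e_{p-j}$ is dominant. So $\overline{p-j}$ is the only $\lambda^{(j)}$-dominant letter among those excluded from $U_j$. The $\lambda^{(j)}$-dominant rows omitted from $U_j$ are therefore exactly the rows $\overline{p-j}\otimes w'$ with $w'$ counted in $U_{j+1}$. This gives
\[
\chi_{\lambda^{(j)}}R=U_j+qU_{j+1}.
\]
Hence $U=R\sum_j(-q)^j\chi_{\lambda^{(j)}}$, and \eqref{chm} completes the proof.
\end{proof}

Together with Lemma \ref{lpat}, this gives the $o(M)$ content of any massless module:
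\[
\ch\cH=\frac{q^E}{1-q^2}\sum q^n\chi_\kappa .
\]
The sum is over all $\kappa$ and all patterns from $\lambda$ to $\kappa$ with $\mu_i=\lambda_i$ for $i\le p$, and $n$ is the length of the pattern. For one-row $\lambda$ this content is known \cite{Do,PZ}.

\section{Generalized Flato--Fronsdal theorem}\label{sFF}

Let $\cH=\cH(E,\lambda)$ and $\cH'=\cH(E',\lambda')$ be nontrivial unitary modules. From now on $G$ and $p$ refer to $\cH$, while $F$ and $j$ refer to $\cH'$. Let $X$ be the set of elements
\[
b\otimes w\otimes b',\qquad b\in B(\lambda),\quad w\text{ a row},\quad b'\in B(\lambda'),
\]
such that $w$ does not begin with a letter of $G(b)$ and does not end with a letter of $F(b')$. The empty row is always allowed. By (A3), $X$ is a union of components. Let $X^+$ be the set of its highest elements.

\begin{theorem}\label{main}
For every $M\ge3$ and all nontrivial unitary modules $\cH,\cH'$,
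\begin{equation}\label{FFgen}
\cH\otimes\cH'=\bigoplus_{b_\lambda\otimes w\otimes b'\in X^+}\ \bigoplus_k\
\cH\bigl(E+E'+|w|+2k,\ \lambda+\wt w+\wt b'\bigr).
\end{equation}
Here $k=0$ if at least one factor is a singleton, and $k=0,1,2,\dots$ otherwise. All summands are long unless both factors are singletons.
\end{theorem}

\begin{proof}
\emph{Case 1: at most one factor is a singleton.}
Rows are decreasing, $G(b)$ is an upper set and $F(b')$ is a lower set. So the conditions defining $X$ say that $w$ has no letter in $G(b)\cup F(b')$. Grading $X$ by $|w|$, we get
\[
\ch X=\sum_{b,b'}x^{\wt b+\wt b'}R_{G(b)\cup F(b')} .
\]
If $\cH'$ is not a singleton, then by Lemma \ref{lmono} $F(b')$ consists of unbarred outer letters, and $G(b)$ contains none of these. If $\cH$ is not a singleton, then $G(b)$ consists of barred outer letters, and $F(b')$ contains none of these. In either case \eqref{fact} applies to every term. By Lemma \ref{lone},
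\[
R\,\ch X=\Bigl(\sum_bx^{\wt b}R_{G(b)}\Bigr)\Bigl(\sum_{b'}x^{\wt b'}R_{F(b')}\Bigr)
=q^{-E-E'}(1-q^2)^{\theta+\theta'}\ch\cH\,\ch\cH' .
\]
Since $R=(1-q^2)P$, this gives
\[
\ch(\cH\otimes\cH')=\frac{q^{E+E'}P}{(1-q^2)^{\theta+\theta'-1}}\sum_{X^+}q^{|w|}\chi_{\lambda+\wt w+\wt b'} .
\]
This is the character of the right hand side of \eqref{FFgen} with each summand replaced by the corresponding module $D$.

The weight $\nu=\lambda+\wt w+\wt b'$ satisfies $\nu_1\le\lambda_1+|w|+\lambda_1'$. So the twist of every summand is at least the sum of the twists of the factors, and this sum exceeds $M-2$. By \eqref{twist}, all these modules $D$ are irreducible. The claim follows from subsection \ref{sgen}.

\medskip
\emph{Case 2: both factors are singletons}, with $\lambda_1=s$ and $\lambda'_1=s'$. Write $V_\lambda\otimes V_{\lambda'}=\bigoplus_\tau V_\tau$, with multiplicities. We first show that
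\begin{equation}\label{two}
\cH\otimes\cH'=\bigoplus_\tau\cH(E+E',\tau)\ \oplus\bigoplus_{\tau:\ \tau_1=s+s'}\ \bigoplus_{n\ge1}\cH(E+E'+n,\tau+n\e_1).
\end{equation}
This is the decomposition found in \cite{V,Do}; we include a short proof.

By unitarity, the space of vectors annihilated by all $T^{-a}$ is isomorphic to the quotient of $\cH\otimes\cH'$ by the images of $T_1^{+a}+T_2^{+a}$. By \eqref{chs}, $\cH$ is the quotient of $V_\lambda\otimes\mathbb C[T^+]$ by all $o(M)$ components except $V_{\lambda+n\e_1}\subset V_\lambda\otimes V_{n\e_1}$ at each level $n$. The same holds for $\cH'$. Set $T_2^+=-T_1^+$ and pass to orthogonal complements. The space of lowest weight vectors at level $n$ is then isomorphic to
\[
\Pi_n=(V_{\lambda+n\e_1}\otimes V_{\lambda'})\cap(V_\lambda\otimes V_{\lambda'+n\e_1})\ \subset\ V_\lambda\otimes V_{n\e_1}\otimes V_{\lambda'} .
\]

Let $\Omega$ be the mixed term of the $o(M)$ Casimir operator on a product $V_\alpha\otimes V_\beta$, normalized to equal $(\alpha,\beta)$ on $V_{\alpha+\beta}$. It is Hermitian and is strictly smaller on all other components. Thus $ns-\Omega_{12}$ and $ns'-\Omega_{23}$ are nonnegative operators, and $\Pi_n$ is the intersection of their kernels. This is the kernel of their sum. On $V_\tau\otimes V_{n\e_1}$ we have
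\[
\Omega_{12}+\Omega_{23}\le n\tau_1\le n(s+s').
\]
For $n\ge1$ the bound is attained exactly on the components $V_{\tau+n\e_1}$ with $\tau_1=s+s'$. Since $\Pi_0=V_\lambda\otimes V_{\lambda'}$, this proves \eqref{two}.

It remains to compare \eqref{two} with \eqref{FFgen}. As in the proof of Lemma \ref{lone}, the elements of $X^+$ are $b_\lambda\otimes1^{\otimes n}\otimes b'$, where $b'$ is $(\lambda+n\e_1)$-dominant and, for $n\ge1$, $1\notin F(b')$. The elements with $n=0$ give the first sum in \eqref{two}.

The condition $1\notin F(b')$ means that $1\otimes b'$ lies in the component of $1\otimes b_{\lambda'}$. Let $J$ be the set of colours $i$ with $(\alpha_i,\e_1)=0$, and let $B_0$ be the set of $b'$ with $(\wt b')_1=s'$. The elements of $B_0$ are those obtained from $b_{\lambda'}$ by operators $\tf_i$ with $i\in J$. They have $\eps_i(b')=0$ for $i\notin J$. For $b'\in B_0$, the operator $\tf_i$ acts on $1\otimes b'$ through $b'$ if $i\in J$. If $i\notin J$ it changes the letter $1$, which no later lowering operator can restore. Hence $1\notin F(b')$ if and only if $b'\in B_0$.

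An element of $B_0$ is $(\lambda+n\e_1)$-dominant if and only if it is $\lambda$-dominant. By (A2), such elements label the components $V_\tau$ with $\tau_1=s+s'$. This gives the second sum in \eqref{two}.
\end{proof}

Lemmas \ref{lpat} and \ref{lcol} make the rule explicit. Up to the order of the factors, every product other than \eqref{two} has one of the following two forms. We put $j(b)=0$ if $\cH'$ is long.

\medskip\noindent
\emph{Neither factor is a singleton.} The multiplicity of $D(E+E'+N,\nu)$ is the number of ways to choose a dominant weight $\kappa$, a $\kappa$-dominant element $b\in B(\lambda')$ of weight $\nu-\kappa$, and a pattern of length $n$ from $\lambda$ to $\kappa$, such that
\begin{equation}\label{rule}
\mu_i=\lambda_i\ \ (i\le p),\qquad \mu_i=\kappa_i\ \ (i\le j(b)),\qquad N-n\in\{0,2,4,\dots\}.
\end{equation}

\noindent
\emph{Only $\cH$ is a singleton.} Then
\begin{equation}\label{sing}
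\cH\otimes\cH'=\bigoplus_{n\ge0}\ \bigoplus_b\ D(E+E'+n,\ \lambda+n\e_1+\wt b).
\end{equation}
Here $b$ runs over the $(\lambda+n\e_1)$-dominant elements of $B(\lambda')$, with the restriction $j(b)=0$ for $n>0$.

\medskip
The summands in \eqref{FFgen} are again nontrivial unitary modules. Iteration therefore decomposes a product of any number of factors without subtractions. With three or more factors all summands have twist greater than $M-2$ and are long. So massless modules occur only in products of exactly two singletons, and there the terms with $n\ge1$ in \eqref{two} are all massless.

\section{Particular products}\label{sex}

We begin with the scalar singleton. If $\cH$ is massless or long, Theorem \ref{main} with $\cH'=\Rac$ gives
\begin{equation}\label{pieri}
\cH(E,\lambda)\otimes\Rac=\bigoplus D\bigl(E+\tfrac M2-1+n,\ \kappa\bigr),
\end{equation}
summed over all $\kappa$ and all patterns from $\lambda$ to $\kappa$ with $\mu_i=\lambda_i$ for $i\le p$. By \eqref{two}, $\Rac\otimes\Rac=\bigoplus_{s\ge0}\cH(s+M-2,s\e_1)$.

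It follows that, for $m\ge3$, the multiplicity of $D(m(\frac M2-1)+N,\nu)$ in $\Rac^{\otimes m}$ is the number of chains of $m-2$ consecutive patterns with the following properties. The chain leads from some $s\e_1$ to $\nu$, its first pattern has $\mu_1=s$, and its total length is $N-s$. For example, for $M\ge4$,
\[
\Rac^{\otimes3}=\bigoplus_{\nu_1\ge|\nu_2|}(\nu_1-|\nu_2|+1)\ D\bigl(\tfrac{3M}2-3+\nu_1+|\nu_2|,\ (\nu_1,\nu_2,0,\dots,0)\bigr),
\]
where the $\nu_i$ are integers and $\nu_2<0$ occurs only for $M=4$. Spinor singletons are included by means of \eqref{sing}. This determines the $o(M,2)$ content of all tensor powers of the supersingleton module of the HS superalgebras of \cite{V}.

Next take $M=3$ and two massless modules of spins $s,s'\ge1$, integer or half-integer, a case treated in \cite{He}. The patterns allowed by \eqref{rule} have $\mu_1=s$, $\kappa=s+a$ with $a\ge0$, and $n=a+\delta$. By Lemma \ref{lcol}, $j(b)=0$ only for the two elements of weights $s'$ and $s'-1$. Combining $\delta$ and $k$ into $l=\delta+2k$ and writing $S=s+s'$, we obtain
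\begin{equation}\label{ads4}
\begin{aligned}
\cH(s+1,s)\otimes\cH(s'+1,s')=\bigoplus_{l\ge0}\Bigl(\ &\bigoplus_{\nu=|s-s'|}^{S}D(S+2+l,\nu)\\
&\oplus\bigoplus_{a\ge1}\ \bigoplus_{\nu=S+a-1}^{S+a}D(S+2+a+l,\nu)\Bigr).
\end{aligned}
\end{equation}

Finally, consider a field with reducible gauge symmetry, the massless two-form in $AdS_6$. Here $M=5$, $\lambda=(1,1)$, $p=2$ and $E=3$. The ten elements $c_1c_2$ of $B(\lambda)$ are
\[
j=0:\ \ 12,\ 10,\ 1\bar2,\ 20,\ 00,\ 0\bar2;\qquad
j=1:\ \ 2\bar2,\ 2\bar1,\ 0\bar1;\qquad
j=2:\ \ \bar2\bar1 .
\]
The allowed patterns have $\mu=(1,1)$, $\kappa=(1+a,1)$ and $n=a+\delta$. For $a=0$ all components of $V_\lambda\otimes V_\lambda$ contribute. For $a\ge1$ only the six elements with $j=0$ contribute, and all of them are $\kappa$-dominant. Therefore
\[
\cH(3,(1,1))^{\otimes2}=\bigoplus_{l\ge0}\Bigl(D(6+l,(0,0))\oplus\bigoplus_{a\ge0}\ \bigoplus_{\nu_1=a+1}^{a+2}\ \bigoplus_{\nu_2=0}^{\min(2,\nu_1)}D(6+a+l,\nu)\Bigr).
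\]
The dimensions of the modules $V_\nu$ at energies $6,7,8$ add up to $100$, $400$ and $1045$. These are the first coefficients of $(10-5q+q^2)^2/(1-q)^5$, as \eqref{chm} requires.

\section{Little algebra form and identical particles}\label{slittle}

In this section $\cH$ and $\cH'$ are bosonic, and each is massless or long. We assume that the numbers of rows of their Young diagrams satisfy
\begin{equation}\label{stable}
\ell(\lambda)+\ell(\lambda')\le r-1 .
\end{equation}
Write $|\nu|=\sum_i|\nu_i|$. For a diagram $\rho$ with at most $r-1$ rows and a dominant integer weight $\nu$ of $o(M)$, write $\nu\succ\rho$ if $\nu_i\ge\rho_i\ge|\nu_{i+1}|$ for all $i<r$. Let $W_\rho$ be the irreducible $o(M-1)$-module with diagram $\rho$.

The physical polarizations of $\cH$ form the graded $o(M-1)$-module
\[
W=\bigoplus_{\mu:\ \lambda\succ\mu,\ \ \mu_i=\lambda_i\ (i\le p)}W_\mu ,\qquad \deg W_\mu=|\lambda|-|\mu| .
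\]
Define $W'$ similarly. To a module $W_\rho$ placed in degree $m$ we assign
\[
\Psi(W_\rho)=\bigoplus_{\nu\succ\rho}\ \bigoplus_{k\ge0}D\bigl(E+E'+m+|\nu|-|\rho|+2k,\ \nu\bigr),
\]
and we extend $\Psi$ additively. Let $\Psi_+$ and $\Psi_-$ be the parts with $|\nu|-|\rho|$ even and odd, respectively.

\begin{theorem}\label{little}
Under the assumption \eqref{stable}, $\cH\otimes\cH'=\Psi(W\otimes W')$. If moreover $\cH=\cH'$, then
\[
S^2\cH=\Psi_+(S^2W)\oplus\Psi_-(\Lambda^2W),\qquad
\Lambda^2\cH=\Psi_+(\Lambda^2W)\oplus\Psi_-(S^2W).
\]
\end{theorem}

\begin{proof}
We use the universal orthogonal characters $o_\kappa$, which form a basis of the ring of symmetric functions. They have the following properties \cite{KT}.
\begin{itemize}
\item $o_\kappa$ is obtained from the Schur function $s_\kappa$ by skewing with a fixed series.
\item For $\ell(\kappa)<N/2$, it specializes to the irreducible character of $o(N)$.
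\item $o_\kappa o_{\kappa'}$ involves only diagrams with at most $\ell(\kappa)+\ell(\kappa')$ rows.
\end{itemize}

Let $\phi_t$ be the ring homomorphism that adjoins one variable $t$. It is skewing by $\sum_kt^kh_k$, where the $h_k$ are the complete symmetric functions. Skewing operators commute, so the branching rule for Schur functions gives $\phi_t(o_\kappa)=\sum_{\kappa\succ\rho}t^{|\kappa|-|\rho|}o_\rho$ for $\ell(\kappa)<r$.

Let $L$ be the span over $\mathbb Z[q]$ of the $o_\kappa$ with $\ell(\kappa)<r$. Define a linear map $K_t$ on $L$ by $K_t(o_\rho)=\sum_{\nu\succ\rho}t^{|\nu|-|\rho|}\chi_\nu$. If $\kappa_r=0$, a pattern from $\kappa$ to $\nu$ is just a diagram $\rho$ with $\kappa\succ\rho$ and $\nu\succ\rho$, and its length is $|\kappa|+|\nu|-2|\rho|$. So Lemma \ref{lpat} gives
\begin{equation}\label{Kphi}
f(x)\,R(t,x)=K_t(\phi_tf),\qquad f\in L,\quad t=\pm q .
\end{equation}

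Write $\ch\cH=q^EPf$ with $f=\sum_{j=0}^p(-q)^jo_{\lambda^{(j)}}$. Let $g=\sum_\mu q^{|\lambda|-|\mu|}o_\mu$ represent the graded character of $W$. Section \ref{sone} shows that $fR=K_q(g)$. The map $K_q$ is injective, because $K_q(o_\rho)=\chi_\rho+O(q)$. Hence $\phi_qf=g$, and likewise $\phi_qf'=g'$.

By \eqref{stable}, $ff'\in L$. Since $\phi_q$ is multiplicative, \eqref{Kphi} gives
\[
\ch(\cH\otimes\cH')=\frac{q^{E+E'}P}{1-q^2}\,ff'R=\frac{q^{E+E'}P}{1-q^2}\,K_q(gg').
\]
The diagrams in $gg'$ have at most $r-1<(M-1)/2$ rows, so its expansion is the decomposition of $W\otimes W'$. All summands are long by Theorem \ref{main}, and the first claim follows.

Now let $\cH=\cH'$, and let $\psi$ be the operation that squares $q$ and all variables of a symmetric function. Then $\psi f\in L$, because $\psi o_\kappa$ is the difference of the symmetric and antisymmetric parts of $o_\kappa^2$. Also $\phi_{-q}(\psi f)=\psi(\phi_qf)=\psi g$. Using $P(q^2,x^2)=P(q,x)P(-q,x)$ and \eqref{Kphi}, we find
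\[
\ch S^2\cH-\ch\Lambda^2\cH=\ch\cH(q^2,x^2)=\frac{q^{2E}P}{1-q^2}\,K_{-q}(\psi g).
\]
Here $\psi g$ represents $\ch S^2W-\ch\Lambda^2W$, and $K_{-q}$ differs from $K_q$ by the signs $(-1)^{|\nu|-|\rho|}$. Adding and subtracting the last two displayed formulas proves the second claim.
\end{proof}

For a totally symmetric massless field of integer spin $s$, $W$ is the single module $W_{(s)}$ in degree zero. So for $M\ge6$,
\begin{multline}\label{sym}
\cH(s+M-2,s\e_1)\otimes\cH(s'+M-2,s'\e_1)\\
=\bigoplus_\rho\ \bigoplus_{\nu\succ\rho}\ \bigoplus_{k\ge0}D\bigl(s+s'+2M-4+|\nu|-|\rho|+2k,\ \nu\bigr).
\end{multline}
Here $\rho=(\rho_1,\rho_2)$ runs over the diagrams with $\rho_1-\rho_2\ge|s-s'|$ for which $s+s'-\rho_1-\rho_2$ is even and nonnegative. For $s=s'$, the module $W_\rho$ lies in $S^2W$ exactly when $\rho_2$ is even. A summand of \eqref{sym} therefore lies in the symmetric square exactly when $\rho_2+|\nu|$ is even. The formula also holds for $s=0$ or $s'=0$, so it gives all two-particle states of the HS multiplet $\Rac\otimes\Rac$.

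For two identical gravitons and $\nu=l\e_1$, the spin $l$ must be even. The towers start at the energies $2M+l-\rho_1$, with $\rho_1\in\{0,2,4\}$ and $\rho_1\le l$. There are $1$, $2$ and $3$ towers for $l=0$, $l=2$ and $l\ge4$. This agrees with the known numbers of three-point structures with two stress tensors \cite{CPPR,KSD}.

Some restriction of the type \eqref{stable} is necessary. For two gravitons in $AdS_4$, the helicities in $W\otimes W$ are $0$ and $\pm4$, so the little algebra formula would place spin $2$ no lower than at level two. According to \eqref{ads4}, it occurs already at level zero. In such cases, and for fermions, one uses \eqref{rule}.

\section{Conclusion}\label{sconc}

The Flato--Fronsdal theorem and its extensions in \cite{V,Do} are the two-singleton case of a single positive rule, \eqref{FFgen}, which holds for all unitary positive energy modules of $o(M,2)$ with $M\ge3$. The rule works because the null states of the two factors forbid letters at opposite ends of the ordered alphabet. The two restrictions can interfere only at the middle letters, and this requires both factors to be singletons.

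Two questions remain open here. We have determined the exchange symmetry only for two factors in the range \eqref{stable}; the general case includes the plethysm problem for $o(M)$. Also, the rule labels the lowest weight vectors but does not give them as explicit polynomials in $T^{+a}$.

\section*{Appendix. Crystals}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The following facts are standard \cite{Ka,KN,Na}; see \cite{Li} for the equivalent path model. Let $\alpha_i=\e_i-\e_{i+1}$ for $i<r$, and let $\alpha_r=\e_r$ for odd $M$ and $\alpha_r=\e_{r-1}+\e_r$ for even $M$.

The crystal $B(\lambda)$ is a finite connected graph with arrows coloured by $i=1,\dots,r$. Its vertices $b$ have weights $\wt b$, and $\sum_bx^{\wt b}=\chi_\lambda$. The lowering operator $\tf_i$ follows the arrow of colour $i$ and subtracts $\alpha_i$ from the weight. The raising operator $\te_i$ follows it backwards. Either gives zero if there is no such arrow. The numbers of times that $\te_i$ and $\tf_i$ can be applied to $b$ are $\eps_i(b)$ and $\varphi_i(b)$, and $\varphi_i(b)-\eps_i(b)=\langle\wt b,\alpha_i^\vee\rangle$.

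An element is highest if all $\eps_i$ vanish and lowest if all $\varphi_i$ vanish. The crystal $B(\lambda)$ has a unique lowest element and a unique highest element $b_\lambda$. All its elements are obtained from $b_\lambda$ by lowering operators.

The tensor product of crystals is associative and is defined by
\begin{equation}\label{tens}
\begin{aligned}
\tf_i(b\otimes b')&=\begin{cases}\tf_ib\otimes b'&\varphi_i(b)>\eps_i(b'),\\ b\otimes\tf_ib'&\varphi_i(b)\le\eps_i(b'),\end{cases}\\
\te_i(b\otimes b')&=\begin{cases}\te_ib\otimes b'&\varphi_i(b)\ge\eps_i(b'),\\ b\otimes\te_ib'&\varphi_i(b)<\eps_i(b').\end{cases}
\end{aligned}
\end{equation}
An element $b$ is called \emph{$\kappa$-dominant} if $\eps_i(b)\le\langle\kappa,\alpha_i^\vee\rangle$ for all $i$.

\begin{itemize}
\item[(A1)] The connected components of a tensor product of crystals are crystals $B(\nu)$. They correspond to the irreducible summands of the tensor product of the modules. The character of a union of components is $\sum\chi_{\wt b}$, summed over its highest elements.
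\item[(A2)] The element $b\otimes b'$ is highest if and only if $b$ is highest and $b'$ is $(\wt b)$-dominant. If $b\otimes b'$ is lowest, then $b'$ is lowest.
\item[(A3)] If $Z$ is a union of components of $B_2$, then $B_1\otimes Z\otimes B_3$ is a union of components of $B_1\otimes B_2\otimes B_3$. Complements and intersections of unions of components are unions of components.
\item[(A4)] Reversing the arrows and the signs of the weights defines a bijection $b\mapsto b^\vee$ from $B(\lambda)$ to $B(\lambda^*)$, where $V_{\lambda^*}$ is the dual of $V_\lambda$. It satisfies $(b\otimes b')^\vee=b'^\vee\otimes b^\vee$, and on letters it is $a\mapsto\bar a$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{V} M.A.~Vasiliev, \emph{Higher spin superalgebras in any dimension and their representations}, JHEP 12 (2004) 046, hep-th/0404124.
\bibitem{AL} E.~Angelopoulos and M.~Laoues, \emph{Masslessness in $n$-dimensions}, Rev. Math. Phys. 10 (1998) 271; \emph{Singletons on $AdS_n$}, in Conf\'erence Mosh\'e Flato 1999, Kluwer, 2000.
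\bibitem{FF} M.~Flato and C.~Fronsdal, \emph{One massless particle equals two Dirac singletons}, Lett. Math. Phys. 2 (1978) 421.
\bibitem{He} W.~Heidenreich, \emph{Tensor products of positive energy representations of $\widetilde{SO}(3,2)$ and $\widetilde{SO}(4,2)$}, J. Math. Phys. 22 (1981) 1566.
\bibitem{KV} M.~Kashiwara and M.~Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. 44 (1978) 1.
\bibitem{Do} F.A.~Dolan, \emph{Character formulae and partition functions in higher dimensional conformal field theory}, J. Math. Phys. 47 (2006) 062303, hep-th/0508031.
\bibitem{JV} H.P.~Jakobsen and M.~Vergne, \emph{Restrictions and expansions of holomorphic representations}, J. Funct. Anal. 34 (1979) 29.
\bibitem{Re} J.~Repka, \emph{Tensor products of holomorphic discrete series representations}, Canad. J. Math. 31 (1979) 836.
\bibitem{HLMM} B.~Henning, X.~Lu, T.~Melia and H.~Murayama, \emph{Operator bases, $S$-matrices, and their partition functions}, arXiv:1706.08520.
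\bibitem{dMR} R.~de Mello Koch and S.~Ramgoolam, \emph{Free field primaries in general dimensions: counting and construction with rings and modules}, arXiv:1806.01085.
\bibitem{KSD} P.~Kravchuk and D.~Simmons-Duffin, \emph{Counting conformal correlators}, arXiv:1612.08987.
\bibitem{BG} X.~Bekaert and M.~Grigoriev, \emph{Higher order singletons, partially massless fields and their boundary values in the ambient approach}, arXiv:1305.0162.
\bibitem{BBB} T.~Basile, X.~Bekaert and N.~Boulanger, \emph{Flato--Fronsdal theorem for higher-order singletons}, JHEP 11 (2014) 131, arXiv:1410.7668.
\bibitem{dS} \emph{Singletons and the Flato--Fronsdal theorem for $so(d+1,1)$: a group-theoretic basis for higher-spin de Sitter quantum gravity}, arXiv:2612.36103.
\bibitem{Ka} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991) 465.
\bibitem{KN} M.~Kashiwara and T.~Nakashima, \emph{Crystal graphs for representations of the $q$-analogue of classical Lie algebras}, J. Algebra 165 (1994) 295.
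\bibitem{EHW} T.~Enright, R.~Howe and N.~Wallach, \emph{A classification of unitary highest weight modules}, in Representation Theory of Reductive Groups, Birkh\"auser, 1983, p.~97; H.P.~Jakobsen, \emph{Hermitian symmetric spaces and their unitary highest weight modules}, J. Funct. Anal. 52 (1983) 385.
\bibitem{Me} R.R.~Metsaev, \emph{Massless mixed symmetry bosonic free fields in $d$-dimensional anti-de Sitter space-time}, Phys. Lett. B354 (1995) 78.
\bibitem{EH} T.J.~Enright and M.~Hunziker, \emph{Resolutions and Hilbert series of the unitary highest weight modules of the exceptional groups}, Represent. Theory 8 (2004) 15. The resolution theorem there covers all unitary highest weight modules.
\bibitem{Na} T.~Nakashima, \emph{Crystal base and a generalization of the Littlewood--Richardson rule for the classical Lie algebras}, Commun. Math. Phys. 154 (1993) 215.
\bibitem{KRV} M.S.~Kushwaha, K.N.~Raghavan and S.~Viswanath, \emph{A study of Kostant--Kumar modules via Littelmann paths}, arXiv:1905.05302.
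\bibitem{Le} C.~Lecouvey, \emph{Schensted-type correspondences and plactic monoids for types $B_n$ and $D_n$}, J. Algebraic Combin. 18 (2003) 99.
\bibitem{ErH} W.Q.~Erickson and M.~Hunziker, \emph{Stanley decompositions of modules of covariants}, arXiv:2312.16749.
\bibitem{PZ} P.~Pand\v zi\'c and G.~Zhang, \emph{On the $K$-types of certain families of unitary highest weight representations of Hermitian Lie groups}, arXiv:2610.04505.
\bibitem{KT} K.~Koike and I.~Terada, \emph{Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$}, J. Algebra 107 (1987) 466; K.~Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. 74 (1989) 57.
\bibitem{CPPR} M.S.~Costa, J.~Penedones, D.~Poland and S.~Rychkov, \emph{Spinning conformal correlators}, arXiv:1107.3554.
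\bibitem{Li} P.~Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. 116 (1994) 329.
\end{thebibliography}

\end{document}
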